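\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Optimal numberings of the noisy Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniformly random integer between $0$ and $2^n-1$ is encoded by $n$ bits and sent through a binary symmetric channel. We prove that the usual binary expansion minimizes the mean absolute error, for every $n$ and every crossover probability $p\le 1/4$, and we determine all optimal encodings. This solves, in that range, a problem going back to Harper (1964) and to Bernstein, Steiglitz and Hopcroft (1966).

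Equivalently, the lexicographic initial segments have the least total noisy boundary among all maximal chains of subsets of the cube, although they are not optimal one at a time.
\end{abstract}

\section{Introduction}

The edge-isoperimetric problem on the cube has its origin in a question about coding. A \emph{numbering} of the cube is a bijection $f:\{0,1\}^n\to\{0,\ldots,2^n-1\}$. The number $f(X)$ is transmitted as the word $X$, and the received word $Y$ is read as $f(Y)$. Let $X$ be uniform, and let $Y$ be obtained from $X$ by flipping each bit independently with probability $p$. The problem is to minimize the \emph{mean absolute error}
\[
\Delta_p(f)=\E\,|f(X)-f(Y)|.
\]

The obvious candidate is the \emph{natural numbering} $b(x)=\sum_i 2^{n-i}x_i$. It belongs to a larger class, defined recursively. The only numbering of the $0$-dimensional cube is a \emph{Harper numbering}. For $n\ge1$, a Harper numbering is one in which the smallest $2^{n-1}$ numbers fill a facet, and the orders induced on this facet and on the opposite one are again Harper numberings. The reflected Gray code is another example.

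Harper \cite{Harper} (see also \cite{Bernstein}) showed that these numberings minimize the sum of $|f(x)-f(y)|$ over the edges of the cube. This sum accounts for single errors, that is, for the derivative of $\Delta_p(f)$ at $p=0$. Bernstein, Steiglitz and Hopcroft \cite{BSH} took up the problem with multiple errors. They gave a necessary condition for optimality on an arbitrary binary symmetric channel, and found the optimal numberings when $p$ is small. We know of no earlier result which covers an interval of values of $p$ independent of $n$.

More is known for other measures of error. The natural numbering minimizes the mean \emph{square} error for all $p\le1/2$ \cite{CHPP,MNA}. That quantity is a quadratic form in $f$, diagonal in the Fourier basis, and the absolute error has no such expression. For single errors, the problem for the $r$-th power of the error, $1<r<2$, was recently settled in \cite{Coding}.

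Our main result is the following.

\begin{theorem}\label{thm:main}
Let $0<p\le 1/4$. Every numbering $f$ of $\{0,1\}^n$ satisfies
\begin{equation}\label{eq:main}
\Delta_p(f)\ \ge\ \frac{p}{1+p}\,\bigl(2^n-(1-p)^n\bigr).
\end{equation}
Equality holds if and only if $f$ is a Harper numbering.
\end{theorem}

At $p=1/2$ all numberings have the same error. We do not settle the remaining range $1/4<p<1/2$. There we show that, as $n\to\infty$, no numbering improves on the natural one by more than $2.3\%$.

The theorem has an isoperimetric form. Define the \emph{noisy boundary} of a set $A$ by $\partial_p(A)=\Pr\{X\in A,\ Y\notin A\}$.

\begin{theorem}\label{thm:chain}
Let $0<p\le1/4$. Among all chains $A_0\subset A_1\subset\cdots\subset A_{2^n}$ of subsets of $\{0,1\}^n$ with $|A_t|=t$, the chain of lexicographic initial segments minimizes $\sum_t\partial_p(A_t)$.
\end{theorem}

Harper's argument minimizes each term of the corresponding sum separately. For fixed $p$ this is impossible (Example~\ref{ex:balls}). We work instead with the function of two points which tells which of them has the larger number. The induction step then becomes an inequality between quadratic forms, and this is proved with the help of a quantitative Friedgut--Kalai--Naor theorem \cite{FKN}.

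Section~\ref{sec:chain} relates the two theorems. Section~\ref{sec:other} gives consequences for larger $p$ and for erasures. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, apart from one inequality, which is proved in Section~\ref{sec:tech}.

\section{An isoperimetric interpretation of Theorem~\ref{thm:main}}
\label{sec:chain}

Numberings correspond to maximal chains via $A_t=\{f<t\}$, and the natural numbering corresponds to the lexicographic chain. Since $|f(x)-f(y)|$ counts the sets $A_t$ containing exactly one of $x$ and $y$, we have
\begin{equation}\label{eq:coarea}
\Delta_p(f)=2\sum_t\partial_p(A_t).
\end{equation}
Hence Theorem~\ref{thm:chain} says precisely that the natural numbering minimizes $\Delta_p$.

Next we compute the error of a Harper numbering. Suppose the smallest $2^{n-1}$ values of $f$ fill a facet. Let $f_-$ and $f_+$ be the numberings of the $(n-1)$-dimensional cube obtained by ranking the points of this facet and of the opposite one. With probability $p$, the points $X$ and $Y$ lie in different facets. In this case each point is uniform in its facet, and the sign of $f(X)-f(Y)$ is determined by the facets. So the conditional mean error is $2^{n-1}$, and
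\begin{equation}\label{eq:recursion}
\Delta_p(f)=p\,2^{n-1}+\frac{1-p}{2}\bigl(\Delta_p(f_-)+\Delta_p(f_+)\bigr).
\end{equation}
The right hand side $H_n$ of (\ref{eq:main}) satisfies $H_0=0$ and $H_n=p\,2^{n-1}+(1-p)H_{n-1}$. Therefore every Harper numbering attains equality in (\ref{eq:main}).

The following well-known example shows that Theorem~\ref{thm:chain} does not hold term by term.

\begin{example}\label{ex:balls}
Fix $0<p<1/2$ and consider $\Pr\{Y\in A\mid X\in A\}$ for sets of density $\alpha=2^{-k}$. The lexicographic segment is a subcube, and gives $\alpha^{\log_2(1/(1-p))}$. Hamming balls give $\alpha^{p/(1-p)+o(1)}$ as first $n$ and then $k$ tends to infinity (see \cite[Chapter 9]{OD}). Since $r-1<\log_2r$ for $r=1/(1-p)\in(1,2)$, small balls have a smaller noisy boundary than subcubes.
\end{example}

\section{Larger noise and erasures}
\label{sec:other}

\begin{corollary}
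For $n\ge1$ and $1/4\le p\le1/2$, every numbering satisfies
\[
\Delta_p(f)\ \ge\ \frac{1+8p}{15}\,(2^n-1)\ >\ 0.977\cdot\frac{p}{1+p}\,(2^n-1).
\]
\end{corollary}

\begin{proof}
In terms of Fourier coefficients, $\partial_p(A)=\sum_S\bigl(1-(1-2p)^{|S|}\bigr)\widehat{1_A}(S)^2$. By (\ref{eq:coarea}), $\Delta_p(f)$ is therefore concave in $p$ on $[0,1/2]$. Theorem~\ref{thm:main} gives $\Delta_{1/4}(f)\ge(2^n-1)/5$. Also $\Delta_{1/2}(f)=(2^n-2^{-n})/3\ge(2^n-1)/3$. Linear interpolation gives the first inequality. The second follows from
\[
\frac{(1+8p)(1+p)}{15p}=\frac{9+8p+1/p}{15}\ge\frac{9+4\sqrt2}{15}>0.977.\qedhere
\]
\end{proof}

On the erasure channel we may optimize over the decoder as well.

\begin{corollary}
Suppose each bit of $X$ is erased independently with probability $0<p\le1/4$. The least mean absolute error, over all numberings $f$ and all real-valued estimates of $f(X)$ from the channel output, is $H_n/2$. It is attained by the natural numbering, with every erased bit read as $1/2$.
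\end{corollary}

\begin{proof}
Let $g$ be the estimate, and obtain $Y$ from $X$ by flipping the erased bits. Given the output, $X$ and $Y$ have the same distribution. Hence
\[
2\,\E|f(X)-g|=\E|f(X)-g|+\E|f(Y)-g|\ge\Delta_p(f)\ge H_n.
\]
For the stated scheme $g=(b(X)+b(Y))/2$, and both inequalities are equalities.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

From now on we write the cube as $\{-1,1\}^n$, with $-1$ in place of $0$. We will shift the numbering, split the cube into two facets, and close an induction on $n$ by a quadratic inequality. The same general scheme is used in \cite{Sam} to prove a functional form of the edge-isoperimetric inequality.

We use two kinds of reflections $\theta$ of the cube, each with an associated linear form $L$:
\begin{itemize}
\item $\theta$ changes the sign of coordinate $i$, and $L(u)=u_i$;
\item $\theta$ exchanges coordinates $1$ and $j>1$, and $L(u)=u_1-u_j$.
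\end{itemize}
The \emph{shift} of $f$ along $\theta$ rearranges the two values of $f$ on each pair $\{u,\theta u\}$ with $L(u)>0$, so that the larger one is at $u$. We call $f$ \emph{shifted} if none of these shifts changes it.

The next lemma is the standard two-point rearrangement argument.

\begin{lemma}\label{lem:shift}
For every numbering $f$ there is a shifted numbering $f'$ with $\Delta_p(f')\le\Delta_p(f)$. If equality holds, then each set $\{f\ge t\}$ is the image of $\{f'\ge t\}$ under an automorphism of the cube.
\end{lemma}

\begin{proof}
A shift which changes $f$ increases the bounded integer $\sum_uf(u)b(u)$. So finitely many shifts lead to a shifted numbering, and it suffices to consider one shift.

Let $a$ be the indicator of $A=\{f\ge t\}$, and put $a_\pm=(a\pm a\circ\theta)/2$. The shift preserves $a_+$, and replaces $a_-$ by $|a_-|$ on $\{L>0\}$. With $\pi(u,v)=\Pr\{X=u,\ Y=v\}$, we have
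\[
\E\,a(X)a(Y)=\E\,a_+(X)a_+(Y)+2\sum_{L(u),L(v)>0}\bigl(\pi(u,v)-\pi(u,\theta v)\bigr)a_-(u)a_-(v).
\]
All coefficients in the sum are positive, because $\dist(u,v)<\dist(u,\theta v)$ and $0<p<1/2$. So the shift does not increase $\partial_p(A)=\E a-\E\,a(X)a(Y)$. It decreases it strictly unless the nonzero values of $a_-$ on $\{L>0\}$ all have one sign, and in that case the new set is $A$ or $\theta A$. A set and its complement have the same noisy boundary, so (\ref{eq:coarea}) completes the proof.
\end{proof}

The main step is to show that, for shifted numberings, (\ref{eq:recursion}) survives as an inequality.

\begin{proposition}\label{pro:step}
Let $0<p\le1/4$ and $n\ge1$. Let $f$ be shifted, and let $f_\pm$ be the numberings of $\{-1,1\}^{n-1}$ which rank the values $f(\pm1,\cdot)$. Then
\[
\Delta_p(f)\ \ge\ p\,2^{n-1}+\frac{1-p}{2}\bigl(\Delta_p(f_-)+\Delta_p(f_+)\bigr).
\]
The inequality is strict unless $\{f\ge2^{n-1}\}$ is the facet $\{u_1=1\}$.
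\end{proposition}

Theorem~\ref{thm:main} follows by induction on $n$, the case $n=0$ being trivial. Indeed, the lemma, the proposition and the induction hypothesis give
\[
\Delta_p(f)\ge\Delta_p(f')\ge p\,2^{n-1}+(1-p)H_{n-1}=H_n.
\]
Suppose equality holds. Then $\{f'\ge2^{n-1}\}$ is a facet, and by the lemma so is $\{f\ge2^{n-1}\}$. Now (\ref{eq:recursion}) applies to $f$ and shows that both induced numberings have error $H_{n-1}$. By induction they are Harper numberings, and hence so is $f$.

We turn to the proof of the proposition.

\medskip
\noindent\textbf{Notation:}
\begin{itemize}
\item Let $\Omega=\{-1,1\}^{n-1}\times\{-1,1\}^{n-1}$, with the uniform probability measure. For a function $F$ on $\Omega$, let $F^*(x,z)=F(z,x)$.
\item A \emph{noisy triple} $(x,y,z)$ consists of a uniform point $x\in\{-1,1\}^{n-1}$, a $p$-noisy copy $y$ of $x$, and a uniform point $z$ independent of $(x,y)$. Put
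\[
N(F,F')=\E\,|F(x,z)-F'(y,z)|.
\]
This is symmetric in $F$ and $F'$.
\item For $u,v\in\{-1,1\}^n$, let $G(u,v)$ be $1$, $1/2$ or $0$ according as $f(u)$ is greater than, equal to, or less than $f(v)$. Define functions on $\Omega$ by
\[
G_\pm(x,z)=G\bigl((\pm1,x),(\pm1,z)\bigr),\qquad K(x,z)=G\bigl((-1,x),(1,z)\bigr).
\]
\item Let $\mu=\E K$.
\end{itemize}
Thus $K$ is the indicator of the inversions between the two facets, and $\mu=0$ exactly when $\{f\ge2^{n-1}\}=\{u_1=1\}$. We also have
\[
G_\pm+G_\pm^*=1,\qquad G\bigl((1,x),(-1,z)\bigr)=1-K^*(x,z).
\]

For any $u$ and $u'$,
\[
|f(u)-f(u')|=\sum_v|G(u,v)-G(u',v)|.
\]
The same identity for $f_\pm$ gives $\Delta_p(f_\pm)=2^{n-1}N(G_\pm,G_\pm)$. Take $(u,u')=(X,Y)$ and split according to the first coordinates of $u,u'$ and $v$. This gives
\[
\Delta_p(f)=\frac{1-p}{2}\bigl(\Delta_p(f_-)+\Delta_p(f_+)\bigr)+2^{n-1}R,
\]
where
\[
R=\frac{1-p}{2}\bigl(N(K,K)+N(K^*,K^*)\bigr)+p\bigl(N(G_+,K)+N(G_-,1-K^*)\bigr).
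\]
We have to show that $R\ge p$, with strict inequality if $\mu>0$.

To eliminate $G_\pm$, we glue two noisy triples together. Choose $x,y,z,w\in\{-1,1\}^{n-1}$ as follows. Independently for each $i$, draw a row of the table below and multiply it by an independent uniform sign.
\begin{equation}\label{eq:table}
\begin{array}{cccc|c}
x_i&y_i&z_i&w_i&\text{probability}\\ \hline
+&+&+&+&(1-p)/2\\
-&+&+&-&p/2\\
+&+&-&-&(1-2p)/2\\
-&+&-&-&p/2\\
+&+&-&+&p/2
\end{array}
\end{equation}
The pair $(y_i,z_i)$ is uniform. Given any value of this pair, each of the events $x_i\ne y_i$ and $w_i\ne z_i$ has probability $p$. Hence both $(y,x,z)$ and $(z,w,y)$ are noisy triples. Define a bilinear form on functions on $\Omega$ by
\[
B(F,F')=\E\,F(x,z)F'(y,w).
\]

Since $K$ takes the values $0$ and $1$, the triangle inequality gives
\begin{align*}
N(K,K)+N(K^*,K^*)&=\E|K(x,z)-K(y,z)|+\E|K(y,z)-K(y,w)|\\
&\ge\E|K(x,z)-K(y,w)|=2\mu-2B(K,K).
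\end{align*}
Next, since $G_\pm(y,z)+G_\pm(z,y)=1$, any function $F$ satisfies
\begin{align*}
2N(G_\pm,F)&=\E|G_\pm(y,z)-F(x,z)|+\E|G_\pm(z,y)-F(w,y)|\\
&\ge\E|1-F(x,z)-F^*(y,w)|.
\end{align*}
We apply this to $F=K$ and to $F=1-K^*$. Using $|1-a-a'|=1-a-a'+2aa'$ for $a,a'\in\{0,1\}$, we obtain
\begin{align*}
2N(G_+,K)&\ge1-2\mu+2B(K,K^*),\\
2N(G_-,1-K^*)&\ge1-2\mu+2B(K^*,K).
\end{align*}
The three estimates together give
\[
R-p\ \ge\ (1-3p)\mu-(1-p)B(K,K)+pB(K,K^*)+pB(K^*,K).
\]
So the proposition is reduced to the inequality
\begin{equation}\label{eq:tech}
(1-p)B(K,K)-pB(K,K^*)-pB(K^*,K)\ \le\ (1-3p)\,\mu,
\end{equation}
which we must show to be strict when $\mu>0$.

\section{Proof of inequality (\ref{eq:tech})}
\label{sec:tech}

Put
\[
\rho=1-2p,\qquad\lambda=1-3p,\qquad
\sigma=\rho\sqrt{\frac{1-p}{\lambda}},\qquad
\tau=\rho\sqrt{\frac{\lambda}{1-p}}.
\]
The assumption $p\le1/4$ says exactly that $\rho^2\le\lambda$. Together with $\tau\le\rho\le1-p$, it gives
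\begin{equation}\label{eq:params}
\sigma\le1,\qquad\sigma\tau=\rho^2\le\lambda,\qquad\tau^2\le\lambda,\qquad
\tau^3=\frac{\tau}{1-p}\,\rho^2\lambda\le\lambda^2.
\end{equation}

The four functions
\[
1,\qquad x_iz_i,\qquad s_i=\frac{x_i+z_i}{\sqrt2},\qquad d_i=\frac{x_i-z_i}{\sqrt2}
\]
form an orthonormal basis for the functions of $(x_i,z_i)$. Their products over $i$ form an orthonormal basis for the functions on $\Omega$. The \emph{level} of such a product is the number of its factors of the form $d_i$. Write $F_\ell$ for the component of $F$ at level $\ell$, and note that $(F_\ell)^*=(-1)^\ell F_\ell$.

We first bound the form $B$ in terms of levels.

\begin{lemma}\label{lem:form}
Every real function $F$ on $\Omega$ satisfies
\[
B(F,F)\ \le\ \|F_0\|^2+\lambda\|F_1\|^2+\sum_{\ell\ge2}\tau^\ell\|F_\ell\|^2.
\]
\end{lemma}

\begin{proof}
In (\ref{eq:table}), moments of odd order vanish, and
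\[
\E x_iy_i=\E z_iw_i=\E x_iy_iz_iw_i=\rho,\quad \E x_iw_i=2p,\quad
\E x_iz_i=\E y_iz_i=\E y_iw_i=0.
\]
So for a single coordinate the matrix of $B$ in the basis $1,x_iz_i,s_i,d_i$ is block diagonal, with blocks $(1)$, $(\rho)$ and
\[
M=\begin{pmatrix}1-p&-p\\ p&\lambda\end{pmatrix}.
\]
The matrix of $B$ on $\Omega$ is a tensor power of this one. It is block diagonal, a block being specified by the coordinates which carry $1$ and those which carry $x_iz_i$. Each block has the form $\rho^jM^{\otimes k}$. The claimed bound is nonnegative and $0<\rho^j\le1$, so it suffices to prove it for $M^{\otimes k}$.

The case $k=0$ is trivial. For $k=1$, the symmetric part of $M$ is $\operatorname{diag}(1-p,\lambda)$, and the bound holds. For $k\ge2$, write
\[
M=\Lambda O\Lambda,\qquad\Lambda=\begin{pmatrix}\sqrt\sigma&0\\0&\sqrt\tau\end{pmatrix},\qquad
O=\frac1\rho\begin{pmatrix}\sqrt{(1-p)\lambda}&-p\\ p&\sqrt{(1-p)\lambda}\end{pmatrix}.
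\]
Since $(1-p)\lambda+p^2=\rho^2$, the matrix $O$ is orthogonal. Therefore
\[
\langle c,M^{\otimes k}c\rangle\le\|\Lambda^{\otimes k}c\|^2
\]
for every vector $c$. On the right, the square of a coefficient at level $\ell$ has weight $\sigma^{k-\ell}\tau^\ell$. By (\ref{eq:params}) this is always at most $\tau^\ell$. For $\ell=1$ it is at most $\sigma\tau\le\lambda$, because $k\ge2$.
\end{proof}

The second ingredient is a form of the Friedgut--Kalai--Naor theorem \cite{FKN}. Any constant larger than $1/3$ would serve in place of $1-2/\pi$ below. Such a constant already follows from the Khintchine-type inequality of K\"onig, Sch\"utt and Tomczak-Jaegermann \cite{KST}, which is used in \cite{FKN}. For a sharp estimate of the type (\ref{eq:2pi}), see Yu \cite{Yu}. For completeness we give a direct proof by Stein's method, using the zero-bias identity of \cite{GR}.

\begin{lemma}\label{lem:fkn}
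Let $h:\{-1,1\}^r\to\{-1,1\}$ and $\widehat h(i)=\E\,h(\xi)\xi_i$. Put $W=\sum_i\widehat h(i)^2$ and $\beta=\max_i|\widehat h(i)|$. Then
\[
1-W\ \ge\ \Bigl(1-\frac2\pi\Bigr)(1-\beta).
\]
\end{lemma}

\begin{proof}
We prove the two bounds
\begin{align}
1-W&\ge\beta(1-\beta),\label{eq:easy}\\
W&\le\frac2\pi+\beta^2.\label{eq:2pi}
\end{align}
Let $c=1-2/\pi$. If $\beta\ge c$, the lemma follows from (\ref{eq:easy}). If $\beta\le c$, then (\ref{eq:2pi}) gives $1-W\ge c-\beta^2\ge c(1-\beta)$.

For (\ref{eq:easy}), choose $i$ with $|\widehat h(i)|=\beta$ and write $h=h'+\xi_ih''$, where $h'$ and $h''$ do not depend on $\xi_i$. The function $h''$ takes values in $\{0,\pm1\}$ and $|\E h''|=\beta$, so its variance is at least $\beta-\beta^2$. This variance is a part of the Fourier weight of $h$ in degrees two and higher, and so it is at most $1-W$.

For (\ref{eq:2pi}), we may assume that $W>0$ and that all $\widehat h(i)\ge0$. Put
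\[
a_i=\frac{\widehat h(i)}{\sqrt W},\qquad a=\frac{\beta}{\sqrt W},\qquad S=\sum_ia_i\xi_i,\qquad S_i=S-a_i\xi_i.
\]
Let $\kappa=\sqrt{2/\pi}$, and let $\varphi$ be the odd function given for $y\ge0$ by
\[
\varphi(y)=1-\kappa\int_0^\infty e^{-yt-t^2/2}\,dt.
\]
This expression vanishes at $0$, so $\varphi$ is continuously differentiable. The identity $\int_0^\infty(y+t)e^{-yt-t^2/2}\,dt=1$ gives
\[
y\varphi(y)-\varphi'(y)=|y|-\kappa\qquad(y\in\R).
\]
The function $\varphi'$ is even and is convex on $[0,\infty)$. Its right derivative at $0$ is $-\kappa\int_0^\infty t^2e^{-t^2/2}\,dt=-1$. Hence $\varphi'(y)+|y|$ is convex on $\R$.

Let $V$ be uniform on $[-1,1]$ and independent of $\xi$. Averaging over $\xi_i$ shows that $\E\,\xi_i\varphi(S)=a_i\,\E\varphi'(S_i+a_iV)$. Since $\sum a_i^2=1$,
\begin{align*}
\E|S|-\kappa&=\sum_ia_i^2\,\E\bigl(\varphi'(S_i+a_iV)-\varphi'(S)\bigr)\\
&\le\sum_ia_i^2\,\E\bigl(|S|-|S_i+a_iV|\bigr).
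\end{align*}
Here we used that the mean of the convex function $\varphi'(y)+|y|$ over an interval is at most its mean over the two endpoints.

For $a_i>0$, the conditional expectation of $|S|-|S_i+a_iV|$ given $S_i$ is $(a_i^2-S_i^2)_+/(2a_i)$. This is at most $a_i/2$, and it vanishes unless $|S_i|<a_i$. Also $\Pr\{|S_i|<a_i\}\le\E\,\xi_i\sgn S$. Thus
\[
\E|S|-\kappa\le\frac12\sum_ia_i^3\,\E\,\xi_i\sgn S\le\frac{a^2}{2}\,\E|S|.
\]
Finally, $\sqrt W=\E\,hS\le\E|S|$ and $a\le1$. Therefore
\[
W-\beta^2=W(1-a^2)\le W\Bigl(1-\frac{a^2}{2}\Bigr)^2\le\kappa^2.\qedhere
\]
\end{proof}

The assumption that $f$ is shifted enters only through the next lemma.

\begin{lemma}\label{lem:weights}
The function $K$ satisfies
\[
\sum_{\ell\text{ even}}\|K_\ell\|^2=\sum_{\ell\text{ odd}}\|K_\ell\|^2=\frac\mu2,
\qquad
\sum_{\ell\ge2}\|K_\ell\|^2\ge\Bigl(1-\frac2\pi\Bigr)\frac\mu2.
\]
\end{lemma}

\begin{proof}
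If $K(x,z)=K(z,x)=1$, then
\[
f(-1,x)>f(1,z)>f(-1,z)>f(1,x),
\]
which is impossible for a shifted $f$. So $\langle K,K^*\rangle=0$. Together with $\|K\|^2=\mu$, this gives the first claim.

For the second claim, partition $\Omega$ into \emph{fibers}, by fixing the set $I=\{i:x_i\ne z_i\}$ and the common values of $x$ and $z$ outside $I$. A fiber is a cube with coordinates $\xi=(x_i)_{i\in I}$, and exchanging $x$ with $z$ replaces $\xi$ by $-\xi$. On a fiber, $s_i$ and $x_iz_i$ are constant, while $d_i$ equals $\sqrt2\,\xi_i$ for $i\in I$ and $0$ otherwise. Hence, if $k$ is the restriction of $K$ to a fiber, then $K_\ell$ restricts to the homogeneous part $k_\ell$ of degree $\ell$ in the Fourier expansion of $k$. It is therefore enough to show, on each fiber, that
\begin{equation}\label{eq:fiber}
\sum_{\ell\ge2}\|k_\ell\|^2\ge\Bigl(1-\frac2\pi\Bigr)\frac{\E k}{2}.
\end{equation}

Let $(x,z)$ be the point of the fiber with coordinates $\xi$. For $\epsilon=\pm1$, define
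\[
h(\epsilon,\xi)=\sgn\bigl(f(\epsilon,x)-f(-\epsilon,z)\bigr)\in\{-1,1\}.
\]
Then $h(-1,\xi)=2k(\xi)-1$ and $h(1,\xi)=1-2k(-\xi)$. In other words,
\[
h=2\sum_{\ell\text{ odd}}k_\ell+\epsilon\Bigl(1-2\sum_{\ell\text{ even}}k_\ell\Bigr).
\]
So the coefficient of $\epsilon$ in $h$ is $1-2\,\E k$, and, in the notation of Lemma~\ref{lem:fkn},
\[
1-W=4\sum_{\ell\ge2}\|k_\ell\|^2.
\]

We claim that $\beta=1-2\,\E k$. Consider changing $\xi_j$ from $-1$ to $1$, or changing $(\epsilon,\xi_j)$ from $(-1,1)$ to $(1,-1)$. Since $f$ is shifted, either change increases $f(\epsilon,x)$ and decreases $f(-\epsilon,z)$, so it does not decrease $h$. The first change gives $\E\,h\xi_j\ge0$, and the second gives $\E\,h\cdot(\epsilon-\xi_j)\ge0$. This proves the claim, and (\ref{eq:fiber}) follows from Lemma~\ref{lem:fkn}.
\end{proof}

We can now prove (\ref{eq:tech}). Let $K_e=(K+K^*)/2$ and $K_o=(K-K^*)/2$ be the sums of the even and of the odd levels of $K$. The distribution (\ref{eq:table}) is invariant under $(x,y,z,w)\mapsto(w,z,y,x)$, so $B(F,F')=B(F'^*,F^*)$. In particular $B(K_e,K_o)=-B(K_o,K_e)$. It follows that
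\begin{align*}
B(K,K)&=B(K_e,K_e)+B(K_o,K_o),\\
B(K,K^*)+B(K^*,K)&=2B(K_e,K_e)-2B(K_o,K_o).
\end{align*}
Thus the left hand side of (\ref{eq:tech}) equals $\lambda B(K_e,K_e)+(1+p)B(K_o,K_o)$.

Let $T_e$ and $T_o$ be the sums of $\|K_\ell\|^2$ over even $\ell\ge2$ and over odd $\ell\ge3$, respectively. By Lemma~\ref{lem:form}, the bounds (\ref{eq:params}), and the first claim of Lemma~\ref{lem:weights},
\begin{align*}
B(K_e,K_e)&\le\Bigl(\frac\mu2-T_e\Bigr)+\lambda T_e=\frac\mu2-3pT_e,\\
B(K_o,K_o)&\le\lambda\Bigl(\frac\mu2-T_o\Bigr)+\lambda^2T_o=\lambda\Bigl(\frac\mu2-3pT_o\Bigr).
\end{align*}
Using the second claim of Lemma~\ref{lem:weights}, we conclude that the left hand side of (\ref{eq:tech}) is at most
\[
\lambda\mu+\lambda p\Bigl(\frac\mu2-3(T_e+T_o)\Bigr)\ \le\ \lambda\mu-\lambda p\Bigl(1-\frac3\pi\Bigr)\mu.
\]
Since $\pi>3$, this proves (\ref{eq:tech}), with strict inequality for $\mu>0$. The proofs of Proposition~\ref{pro:step} and of Theorem~\ref{thm:main} are complete. \qed

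\begin{remark}
Inequality (\ref{eq:tech}) cannot cover all $p<1/2$. Order the $3$-dimensional cube by Hamming weight, breaking ties by the natural numbering. This numbering is shifted, and $K$ is the indicator of a single point of $\Omega$. Here (\ref{eq:tech}) reads $(1-p)(1-2p)^2-2p^3\le1-3p$, which fails for $1/3<p\le1/2$. This is a limitation of the method, and we expect (\ref{eq:main}) to hold for all $p\le1/2$.
\end{remark}

\end{document}
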